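# The exact Hausdorff measure of conformal loop ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let Υ be the carpet or gasket of CLE_κ, κ ∈ (8/3, 8), and let d be its dimension. We prove that the natural measure on Υ is a deterministic positive multiple of Hausdorff measure in the gauge r^d (log log 1/r)^{(2−d)/2}. We also determine the upper tail of the natural measure and prove a law of the iterated logarithm for it. The proof combines the punctured-disc exploration of Sheffield, Watson and Wu with a new n-point estimate whose constant grows only exponentially in n.

## 1. Introduction

Fix κ ∈ (8/3, 8) and put

$$\alpha=\frac{(8-\kappa)(3\kappa-8)}{32\kappa},\qquad d=2-\alpha,\qquad h(r)=r^d\Big(\log\log\frac1r\Big)^{\alpha/2}\quad(r\text{ small}).$$

Note that 0 < α < 1 − κ/8. Let Γ be a non-nested CLE_κ in a simply connected domain D ⊊ ℂ. Let Υ be its carpet (κ ≤ 4) or gasket (κ > 4), the closure of the set of points not inside any loop.

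### Previous results

The set Υ has Hausdorff dimension d, by Schramm–Sheffield–Wilson [SSW], Nacu–Werner [NW] and Miller–Sun–Wilson [MSW]. Miller and Schoug [MS] constructed a conformally covariant *natural measure* μ on Υ and proved its uniqueness; see also [CL].

The strongest geometric description of μ is due to Miller and Yuan [MY]. They identify μ with the Minkowski content and the box-counting content of Υ (for box counting at κ = 4, see also [AHL]). They prove that μ has all moments on compact sets. They also prove that, for every a > 0, r^{d+a} ≤ μ(B(z,r)) ≤ r^{d−a} for small r, locally uniformly over z ∈ Υ. These estimates do not decide whether ℋ^d(Υ) is zero, or which gauge is exact.

For a single SLE curve, the exact gauge was found recently by OpenAI [OAI], and Zhan [Z] identified the resulting measure with natural length. To my knowledge, no exact gauge was known for any CLE carpet or gasket.

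### New results

All three theorems hold for every κ ∈ (8/3, 8).

**Theorem 1.** There is a deterministic c_κ ∈ (0,∞) such that, almost surely,

$$\mathcal H^h(E\cap\Upsilon)=c_\kappa\,\mu(E)\qquad\text{for all Borel }E\subset D.$$

In particular, in the unit disc 𝔻 we have 0 < ℋ^h(Υ) < ∞ and ℋ^d(Υ) = 0 almost surely.

For the scaling limit of critical percolation clusters (κ = 6), the gauge is r^{91/48}(log log 1/r)^{5/96}. For Ising spin clusters (κ = 3), it is r^{187/96}(log log 1/r)^{5/192}.

**Theorem 2.** For every closed disc B ⊂ D there are c, C > 0 such that, for large t,

$$e^{-Ct^{2/\alpha}}\le \mathbb P(\mu(B)>t)\le e^{-ct^{2/\alpha}}.$$

**Theorem 3.** There are c, C ∈ (0,∞), depending only on κ, such that almost surely

$$c\le\limsup_{r\to0}\frac{\mu(B(z,r))}{h(r)}\le C\qquad\text{for }\mu\text{-a.e. }z,$$

and, for every compact F ⊂ D,

$$\limsup_{r\to0}\ \sup_{z\in F}\frac{\mu(B(z,r))}{r^d(\log 1/r)^{\alpha/2}}\le C.$$

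A lattice analogue of Theorem 2 for percolation is due to Kiss [K].

### Method and credit

Sheffield, Watson and Wu [SWW] construct CLE conditioned on a point lying in the carpet. They show that its exploration is the ordinary one weighted by (conformal radius)^{−α}, so its steps are still independent. We use this weighting to turn successive scales around a point of Υ into independent trials. A trial produces mass of order N^α with probability at least e^{−CN²}. This yields ℋ^h|_Υ ≤ Cμ (Sections 5–7).

The reverse inequality comes from an n-point estimate with constant C^n (Sections 3–4). For κ ≤ 4 it follows from the independent annulus events used in [NW, SWW]. For κ > 4 we use an exploration that changes its target adaptively.

The division into a tail bound and a dense-visit bound is classical for Brownian motion, and it is also the scheme of [OAI]. Identifying the measure through conformal covariance follows [Z]. Multi-point estimates for SLE with n-dependent constants are in [RZ].

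## 2. Known facts

The theorems transfer under conformal maps, so we take D = 𝔻. Constants c, C > 0 may change from line to line. Write CR for conformal radius and Δ(z) = dist(z,Υ). The *hole* U(z) is the component of 𝔻∖Υ containing z. It exists almost surely for each fixed z.

**(F1) Basic properties** [S, SW, IG]. CLE is conformally invariant. In 𝔻, only finitely many loops have diameter above any given positive number. A fixed point of the closed disc almost surely lies on no loop.

**(F2) The natural measure** [MS, Theorem 1.2]. For a simply connected open W ⊂ D, let W\* be obtained from W by removing the closure of the union of the loops that meet D∖W, together with their insides. The measure μ = μ_D is nonzero, is determined by Γ, is carried by Υ, and satisfies the following.

- For conformal f, μ_{f(D)}(f(E)) = ∫_E |f′|^d dμ_D.
- If V is a component of W\*, then given the loops and the measure outside V, the loops and the measure in V are a CLE in V and its natural measure.
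- 𝔼μ is locally finite.

Any family of measures with these properties is a deterministic multiple of μ. Möbius covariance gives 𝔼μ(dz) = c(1−|z|²)^{−α}dz in 𝔻.

**(F3) Minkowski content** [MY, Theorem 1.2]. Almost surely, for each dyadic square S compactly contained in 𝔻, the area of the ε-neighbourhood of S∩Υ, multiplied by ε^{−α}, tends to cμ(S).

**(F4) One-point estimate** [SSW]. The variable T = −log CR(U(0),0) satisfies ℙ(T > t) ≍ e^{−αt} for t ≥ 0. By Koebe's theorem,

$$\mathbb P(\Delta(x)\le r)\le C\Big(\frac r{1-|x|}\Big)^\alpha .$$

**(F5) Loop soups, κ ≤ 4** [SW]. The CLE loops are the outer boundaries of the outermost clusters of a Brownian loop soup in 𝔻. Write 𝔪 for the intensity measure of the soup. Adding Brownian loops shrinks Υ. The probability that no cluster of the soup in {u < |w| < 1} disconnects the two boundary circles is at most Cu^α ([NW]; [SWW, Proposition 3.1]).

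**(F6) The exploration tree, κ > 4** [S, SSW, MSW]. The branch η^z towards z is a radial SLE_κ(κ−6). Two branches agree until their targets are disconnected, and then continue independently. We use the following properties.

(a) Parametrize η^z by the decrease of log conformal radius at z. The angle θ between the tip and the force point starts at 0, is reflected at 0, and solves

$$d\theta=\sqrt\kappa\,dB+\tfrac{\kappa-4}{2}\cot(\theta/2)\,dt .$$

We stop the branch at the time T_z when θ hits 2π, and say that z *dies* then. The remaining domain of z at that time is U(z). In particular T_0 = T. From any starting angle, the time to hit 2π is stochastically at most T.

(b) From any starting angle, the exit time of θ from (0,2π) has tail at most Ce^{−(1−κ/8)t}. This is the usual SLE one-point estimate [B].

(c) Let D_t be the remaining domain of 0. At a stopping time τ < T with θ_τ = 0, every loop that meets D_τ lies in its closure, and the exploration starts afresh in D_τ.

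(d) With positive probability there is t < T with θ_t = 0 and D_t ⊂ B(0,1/5). Indeed, between zeros of θ the curve is a chordal SLE_κ, which can enter this ball and close a loop of either orientation around 0; see [MSW, §3].

(e) For a boundary point x, the branch agrees in law with a chordal SLE_κ(κ−6) aimed at x, until x and z are disconnected [ScW].

**(F7) Density theorem** [RT]. Let D̄(z) = limsup_{r→0} μ(B(z,r))/h(r), and let E be Borel. If D̄ ≤ a on E, then μ(E) ≤ Ca ℋ^h(E). If D̄ ≥ a on E, then ℋ^h(E) ≤ Ca^{−1}μ(E).

## 3. An n-point estimate

**Proposition 4.** Let ε < r ≤ (1−|x|)/4. Let z_1,…,z_n ∈ B(x,r) be distinct, and set l_i = ⅓ min(r, min_{j≠i}|z_i−z_j|). Then, with C depending only on κ,

$$\mathbb P\big(\Delta(z_i)\le\varepsilon\text{ for all }i\big)\le C\Big(\frac r{1-|x|}\Big)^\alpha\prod_{i=1}^n C\Big(\frac{\varepsilon}{l_i}\Big)^\alpha .$$

*Proof for κ ≤ 4.* The annuli {2r < |w−x| < 1−|x|} and {2ε < |w−z_i| < l_i} are disjoint. On the event in question, none of them contains a disconnecting cluster of its own loops. Apply independence and (F5). Indices with l_i ≤ 2ε can be ignored, since their factors are at least 1 for large C. ∎

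For the rest of this section, κ > 4. We first show that a branch which has just reached a record distance from its target is unlikely to retreat far.

**Lemma 5.** Consider radial SLE_κ(κ−6) in 𝔻 from 1 to 0, with any force point, stopped when 0 dies. For x ∈ ∂𝔻∖{1}, it hits B(x,t) with probability at most C(t/|x−1|)^c.

*Proof.* Consider first chordal SLE_κ(κ−6) in the upper half-plane ℍ, from 0 to ∞, with force point o. We claim that there are M₀, p > 0, independent of o, such that with probability at least p it swallows the unit half-disc before leaving B(0,M₀).

This holds for ordinary SLE_κ and for o = 0^±, because these curves are transient and hit both half-lines at arbitrarily large times [IG]. If |o| exceeds a large constant M₁, the drift is bounded until the exit time of the ball, and that time is bounded. Girsanov's theorem then reduces the claim to ordinary SLE_κ. If |o| ≤ M₁, then by scaling the driving function hits the force point before the curve leaves a fixed large ball, with probability at least ½. We then apply the case o = 0^± and enlarge M₀. This proves the claim.

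When the curve first leaves B(0,R), R ≥ 1, the centred Loewner map moves points by at most 7R. So we can apply the claim at a geometric sequence of radii. It follows that a given point of modulus 1 is still unswallowed on exit from B(0,M) with probability at most CM^{−c}.

Now assume t < |x−1|/4. Map 𝔻 to ℍ by w ↦ λ(w−1)/(w−x), with |λ| = 1. The image of 0 has modulus 1, and the image of B(x,t)∩𝔻 lies outside B(0,|x−1|/(2t)). Once the image of 0 is swallowed, the radial branch stays in the swallowed component. The lemma follows from (F6e). ∎

**Lemma 6.** Suppose η^z first hits the closed disc B̄(z,r) ⊂ 𝔻 at a time τ < T_z. Given the past, the probability that it subsequently reaches distance Kr from z is at most CK^{−c}.

*Proof.* We may assume K is large. The counting of shadows below is in the spirit of Jones and Makarov [JM].

Let Ω be the remaining domain of z, and let ρ be its hyperbolic metric. The density of ρ lies between 1/(2 dist(·,∂Ω)) and 2/dist(·,∂Ω). Let φ: Ω → 𝔻 send z to 0 and the tip to 1, and let g = φ^{−1}([0,1)). The tip is being visited for the first time, so it defines a single prime end. A segment of length r in Ω joins z to it. By the Gehring–Hayman theorem, g ⊂ B(z,Cr).

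Put R = Kr/4, and take w ∈ Ω with |w−z| ≥ 2R. Let v(s) be the unit-speed shortest geodesic from g to w, so that ρ(v(s),g) = s. It crosses the annulus {R ≤ |v−z| ≤ 2R}. Since dist(v,∂Ω) ≤ |v−z| + r, it lies in this annulus only at times s ≥ s₀ := c log K.

At one of these times, dist(v(s),∂Ω) ≥ R/s². Otherwise the Euclidean length of the crossing would be at most ∫_{s₀}^∞ 2Rs^{−2}ds < R. Hence, for some integer k ≥ s₀−1, the geodesic meets

$$E_k=\{v\in\Omega\cap\bar B(z,2R):\ \operatorname{dist}(v,\partial\Omega)\ge R/(k+1)^2,\ \rho(v,g)\ge k\}.$$

By comparing areas, E_k is covered by Ck⁴ hyperbolic unit balls centred in E_k.

We now pass to 𝔻 through φ, keeping the same letters. There

$$e^{\rho(v,w)}\asymp \frac{|1-\bar vw|^2}{(1-|v|)(1-|w|)} .$$

This has two consequences.

- If ρ(v,[0,1)) ≥ k, then 1−|v| ≤ Ce^{−k}|1−v|. To see this, compare v with the point max(0, 1−|1−v|).
- If v lies on the shortest geodesic from [0,1) to w, then ρ(0,w) ≥ ρ(0,v) + ρ(v,w) − C. Therefore |w−v| ≤ C(1−|v|).

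So φ(Ω∖B(z,2R)) is covered by discs B(x,t) with x ∈ ∂𝔻. For each k ≥ s₀−1 we use at most Ck⁴ discs, each with t/|x−1| ≤ Ce^{−k}. A curve that reaches distance Kr visits Ω∖B(z,2R), since the times after τ at which it lies in Ω are dense. By Lemma 5, this has probability at most C∑_{k≥s₀−1} k⁴e^{−ck} ≤ CK^{−c}. ∎

*Proof of Proposition 4 for κ > 4.* First run η^x until it hits B̄(x,2r). All the branches η^{z_i} agree with it until then. If x dies earlier, the event fails. By (F4), this accounts for the first factor. We condition on this initial piece.

Let k₀ be a large integer, chosen below. Say that z_i *reaches level k* when η^{z_i} hits B̄(z_i, l_i e^{−k}). Put m_i = ⌊log(l_i/ε)⌋. We may discard the indices with m_i ≤ k₀, whose factors are at least 1 for large C. The event requires each remaining z_i to reach level m_i.

We reveal the finite tree in stages. Each point is *pending* or *finished*. A pending point carries a level k_i ≤ m_i that it has not yet reached. Initially all points are pending, with k_i = k₀. If a pending point dies, the procedure stops in failure. A stage has two parts.

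1. Follow the branch of the first pending point until some pending point z_i, whose branch is being traced, reaches its level k_i.
2. Follow η^{z_i} until it reaches level m_i or leaves B(z_i,l_i). In the first case, z_i is finished. In the second case, if j is the deepest level it reached, reset k_i to j+1.

During part 2 the curve stays in B̄(z_i,l_i), so no other point reaches a new level. The number of stages is bounded, because each one finishes a point or increases some k_i.

Give weight e^{αk_i} to a pending point and weight ae^{αm_i} to a finished point, where a > 0. Let Z be the product of the weights, with Z = 0 after failure.

Condition on the start of part 2, with k_i = k. By (F4), (F6a) and Koebe's theorem, z_i reaches level j ≥ k with probability at most C₁e^{−α(j−k)}. By Lemma 6, having reached level j, the curve later leaves B(z_i,l_i) with conditional probability at most C₂e^{−cj}. So the expected factor by which the stage multiplies Z is at most

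$$aC_1+C_1C_2e^{\alpha}\sum_{j\ge k_0}e^{-cj}.$$

Choose a small and k₀ large, depending only on κ, so that this is at most 1. Then Z is a supermartingale, and

$$\mathbb P(\text{all points finish}\mid\text{initial piece})\le\prod_i a^{-1}e^{\alpha(k_0-m_i)}\le\prod_iC(\varepsilon/l_i)^\alpha .\qquad∎$$

## 4. Upper bounds on μ

From now on, κ ∈ (8/3, 8) is arbitrary.

**Proposition 7.** For r ≤ (1−|x|)/32 and t ≥ 1,

$$\mathbb P\big(\mu(B(x,r))>tr^d\big)\le C\Big(\frac r{1-|x|}\Big)^\alpha e^{-ct^{2/\alpha}} .$$

*Proof.* We first integrate the product in Proposition 4; a similar integral appears in [JSW]. Rescale so that the points lie in the unit disc and r = 1. Put

$$a_i^-=1\vee\max_{j<i}\big(\sqrt n\,|z_i-z_j|\big)^{-\alpha},$$

and define a_i^+ in the same way using j > i. Then l_i^{−α} ≤ Cn^{α/2}a_i^-a_i^+.

For fixed z_1,…,z_{i−1}, since α < 1,

$$\int (a_i^-)^2\,dz_i\le\pi+n\int_{|z|<n^{-1/2}}(\sqrt n\,|z|)^{-2\alpha}dz\le C .$$

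Integrating over z_n, z_{n−1},… in turn gives ∫∏(a_i^-)² ≤ C^n. The same holds for a_i^+. By Cauchy–Schwarz, ∫∏ l_i^{−α} ≤ C^n n^{nα/2}.

Let M_ε = ε^{−α} Area{z ∈ B(x,8r) : Δ(z) ≤ ε}. Proposition 4 and scaling now give, for n ≥ 1,

$$\mathbb E M_\varepsilon^n\le\Big(\frac r{1-|x|}\Big)^\alpha\big(Cn^{\alpha/2}r^d\big)^n .$$

The disc B(x,r) is covered by at most four dyadic squares contained in B(x,7r). So (F3) gives μ(B(x,r)) ≤ C liminf M_ε. By Fatou's lemma, μ(B(x,r)) satisfies the same moment bound. Apply Markov's inequality with n = 1 ∨ ⌊(t/(eC))^{2/α}⌋. ∎

A finite covering gives the upper bound in Theorem 2. A union bound over x ∈ rℤ², r = 2^{−n}, and Borel–Cantelli give the uniform bound in Theorem 3.

**Corollary 8.** Almost surely D̄ ≤ C holds μ-almost everywhere. Hence μ ≤ Cℋ^h|_Υ.

*Proof.* Fix a compact F ⊂ 𝔻, and let r = 2^{−n} be small. Summing over x ∈ rℤ² within distance r of F,

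$$\mu\{z\in F:\mu(B(z,r))>\Lambda h(r)\}\le\sum_x\mu(B(x,2r))\,\mathbf 1\{\mu(B(x,2r))>\Lambda h(r)\}.$$

By Proposition 7, the expectation is at most

$$C_F\,r^{-2}\,r^{d}\,r^{\alpha}\exp\big(-c\Lambda^{2/\alpha}\log\log(1/r)\big).$$

For a large Λ depending only on κ, this is O(n^{−2}). Apply Borel–Cantelli, the doubling property of h, and (F7). ∎

## 5. The punctured-disc exploration

**Lemma 9.** Suppose that on an event A we have T = X + T′, where, given A and X, the variable T′ has the law of T. Then 𝔼[e^{αX}; A] ≤ 1.

*Proof.* By (F4), b = liminf_{t→∞} e^{αt}ℙ(T > t) lies in (0,∞). Fatou's lemma gives b ≥ b 𝔼[e^{αX}; A]. ∎

We next show that a point close to Υ is rarely close to a large loop. The rate is not optimal, but it suffices.

**Lemma 10.** Let ε = e^{−L}. The probability that some CLE loop meets both B̄(0,ε) and {|w| ≥ 1/4} is at most Ce^{−αL−c√L}.

*Proof for κ > 4.* Let ζ be the first time at which θ_t = 0 and D_t ⊂ B(0,1/5), or T if that comes first. By (F6d), choose t₀ > 0 with ℙ(ζ < T∧t₀) > 0. Put

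$$\tau=\zeta\wedge\inf\{t\ge t_0:\theta_t=0\}.$$

By (F6b), 𝔼e^{βτ} < ∞ for β < 1−κ/8. By Lemma 9,

$$\mathbb E[e^{\alpha\tau};\tau<\zeta]<\mathbb E[e^{\alpha\tau};\tau<T]\le1 .$$

So 𝔼[e^{βτ}; τ < ζ] < 1 for some β ∈ (α, 1−κ/8).

If τ < ζ, map D_τ to 𝔻, fixing 0, and repeat. Stop at the first round in which τ = ζ. Summing a geometric series shows that the total time ζ′ satisfies 𝔼e^{βζ′} < ∞.

The domain D_{ζ′} is either U(0) or, by the Schwarz lemma, a subset of B(0,1/5) to which (F6c) applies. In both cases, no loop meeting {|w| ≥ 1/4} enters it. It contains B(0,e^{−ζ′}/4), so the probability in question is at most Cε^β.

*Proof for κ ≤ 4.* Call a Brownian loop *thin* if its trace contains no closed curve in {|w| > ε} that winds around 0. For some ξ > 0 and all ε ≤ u ≤ R/4,

$$\mathfrak m\big(\text{thin loops meeting }\bar B(0,u)\text{ and }\{|w|\ge R\}\big)\le C(u/R)^\xi.\tag{1}$$

To see this, root each loop at its point se^{iϕ} of largest modulus. This writes 𝔪 as a constant times the integral, against s ds dϕ, of the Brownian bubble measures in B(0,s) [LW]. The bubbles that hit B̄(0,u) have mass at most Cs^{−2}. From that hitting time until they leave B(0,s/2), their law has bounded density with respect to Brownian motion, by Harnack's inequality. Brownian motion makes a circuit in each dyadic annulus it crosses with conditional probability at least c. So the thin bubbles that hit B̄(0,u) have mass at most Cs^{−2}(u/s)^ξ. Integrating over s ≥ R gives (1).

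The event of the lemma implies the decreasing event H = {Δ(0) ≤ ε}, on which all Brownian loops are thin. It therefore also implies the increasing event I that a chain of thin loops joins B(0,2ε) to {|w| > 1/5}. The Harris–FKG inequality for Poisson processes gives ℙ(H∩I) ≤ Cε^α ℙ(I). It remains to show that ℙ(I) ≤ Ce^{−c√L} for large L.

Simple CLE loops are locally finite and avoid ∂𝔻. So there is a ∈ (½,1) such that, with probability at least ½, no cluster in 𝔻 meets both circles of radii ½ and a.

Put ℓ = √L, and consider the scales s = e^{−3jℓ}, 1 ≤ j ≤ ℓ/4. The annuli A_s = {se^{−ℓ} < |w| < se^{ℓ}} are disjoint. Let G_s be the event that both of the following hold.

- No cluster formed by the loops in {s/8 < |w| < s} meets both circles of radii s/2 and as.
- No thin loop contained in A_s meets {s/2 ≤ |w| ≤ as} and leaves {s/8 < |w| < s}.

The two conditions concern disjoint sets of loops. The loops forbidden by the second have bounded 𝔪-measure: use scale invariance for those inside B(0,4s), and (1) for the others. So the events G_s are independent and have probability at least c.

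If I and G_s both occur, some thin loop meets {s/2 ≤ |w| ≤ as} and leaves A_s. By (1),

$$\mathbb P(I)\le(1-c)^{\lfloor\ell/4\rfloor}+C\ell e^{-\xi\ell}.\qquad∎$$

**One step of the exploration.** Let W = B(0,1/4), and let A = {0 ∈ W\*} be the *survival* event. Almost surely, A holds exactly when the loop around 0 is contained in W. On A, let V be the component of W\* containing 0, and put X = −log CR(V,0) ≥ log 4. Off A, put X = T.

In either case, if X > log 4, then a loop meeting 𝔻∖W comes within e^{−X} of 0. Lemmas 9 and 10 therefore give

$$\mathbb E[e^{\alpha X};A]\le1,\qquad\mathbb E[e^{\alpha X};X>t]\le Ce^{-c\sqrt t}.\tag{2}$$

Also ℙ(A) > 0, since otherwise (2) would contradict (F4). The factor e^{αX}1_A is the punctured-disc weight of [SWW, §4.3].

## 6. The cost of a large mass

We force the boundary of the unexplored domain to become dense in a square, one small step at a time.

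**Lemma 11.** There is K = K(κ) > 1 with the following property. Let V ⊂ 𝔻 be simply connected, let 𝒞 ⊂ V be compact and connected, and let y ∈ V satisfy dist(y,∂V) ≤ δ/K and dist(y,𝒞) > δ. Then one application of (F2) to a CLE in V yields, with probability at least ½, an unexplored component that contains 𝒞 but not y.

*Proof.* By (F1), fix M > 1 such that, with probability at least ½, all loops of a CLE in ℍ that meet B̄(0,1) stay in B(0,M).

Let σ be the segment from y to a nearest point of ∂V. The circle ∂B(y,δ) separates y from 𝒞 and is not contained in V. As V is simply connected, a single arc γ of this circle, which is a crosscut of V, separates y from 𝒞 in V.

The curves joining σ to γ have modulus at most 2π/log K. In particular, σ and γ end at different prime ends. Choose a conformal map φ: V → ℍ that sends the end of σ to 0 and one end of γ to ∞, and satisfies sup|φ(σ)| = 1.

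Suppose φ(γ) meets B̄(0,M). Then the closures of φ(σ) and φ(γ) are connected sets of diameter at least 1, at distance at most M. By the standard lower bound for modulus (the Loewner property of ℍ), the curves joining them have modulus at least c(M) > 0. For large K this is impossible.

Hence B̄(0,M)∩ℍ lies on the same side of φ(γ) as φ(y), and so it avoids φ(𝒞). Apply (F2) to ℍ∖B̄(0,1). With probability at least ½, one resulting component contains ℍ∖B̄(0,M). It contains φ(𝒞) but not φ(y). ∎

**Proposition 12.** Let Q ⊂ 𝔻 be a closed square. There are c, C > 0, depending on Q and κ, such that for every simply connected V with Q ⊂ V ⊂ 𝔻 and every N ≥ 1,

$$\mathbb P\big(\mu_V(Q)\ge cN^\alpha\big)\ge e^{-CN^2}.$$

*Proof.* Use coordinates in which Q = [0,1]². We may assume that N ≥ 8 is a multiple of 4. Put δ = 1/N. With 0 ≤ j < N/4, define two interlaced combs:

$$\mathcal C=\big([0,\delta]\times[0,1]\big)\cup\bigcup_j\,[0,1]\times[4j\delta,(4j+1)\delta],$$

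$$\mathcal T=\big(\{2\}\times\mathbb R\big)\cup\bigcup_j\,[3\delta,2]\times\{(4j+\tfrac52)\delta\}.$$

Their distance exceeds δ. Walk along 𝒯, starting outside 𝔻 and traversing every horizontal tooth, in steps of length at most δ/K. This gives points y_0,…,y_m with m ≤ CN² and y_0 ∉ V.

We remove these points from the unexplored domain in turn, while keeping 𝒞 inside it. If y_i is already outside the current domain, do nothing. Otherwise y_i is within δ/K of the boundary, because y_{i−1} is outside, and we apply Lemma 11. With probability at least 2^{−m}, we obtain a domain V′ ⊃ 𝒞 that contains no y_i and carries a fresh CLE.

The teeth of 𝒞 contain at least cN² disjoint discs B(x,δ/2) with dist(x,∂V′) ≤ 3δ. For such a disc, let f: 𝔻 → V′ be conformal with f(0) = x. By Koebe's estimates, f maps a fixed disc B(0,c′) into B(x,δ/2), and |f′| ≥ cδ there.

Since 𝔼μ(B(0,c′)) > 0, each of these discs has mass at least cδ^d with conditional probability at least some fixed p > 0. The fraction of discs for which this happens lies in [0,1] and has mean at least p. So it is at least p/2 with probability at least p/2. In that case the mass of Q is at least cN²δ^d = cN^α. ∎

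Taking V = 𝔻 and Q ⊂ B proves the lower bound in Theorem 2, which completes the proof of that theorem.

**Corollary 13.** There is a closed square Q ⊂ 𝔻∩{Re w > ½}, depending only on κ, such that for all N ≥ 1,

$$p_N:=\mathbb P\big(A,\ \mu(Q)\ge cN^\alpha\big)\ge e^{-CN^2}.$$

*Proof.* Let W₊ = 𝔻∩{Re w > ½}. By (F1), W₊\* almost surely contains all points of 𝔻 sufficiently near 1. Since ℙ(A) > 0, some rational square Q satisfies ℙ(A, Q ⊂ W₊\*) > 0. This event is determined by the loops outside the component of W₊\* that contains Q. Apply Proposition 12 in that component. ∎

## 7. Proof of Theorems 1 and 3

A bound at μ-almost every point would not suffice, because a μ-null part of Υ could carry Hausdorff measure. The next estimate excludes this.

**Proposition 14.** There is c₀ = c₀(κ) > 0 such that the following holds. Call x *ε-bad* if Δ(x) ≤ ε and

$$\mu(B(x,r))<c_0h(r)\qquad\text{for all }r\in[\varepsilon,\ 1/\log(1/\varepsilon)].$$

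For every compact F ⊂ 𝔻, all small ε and all x ∈ F,

$$\mathbb P(x\text{ is }\varepsilon\text{-bad})\le C_F\,\varepsilon^\alpha\exp\big(-c(\log1/\varepsilon)^{1/8}\big).$$

*Proof.* Set V_0 = 𝔻. At step k, map V_{k−1} to 𝔻, sending x to 0, and perform the step of Section 5. Let A_k and X_k be its outcome. On A_k, let V_k ⊂ V_{k−1} be the new domain; otherwise stop. Let Y_k be the natural measure of Q in the coordinates of step k.

The square Q is disjoint from W. So by (F2), until the exploration stops, the triples (A_k, X_k, Y_k) are independent copies of (A, X, μ(Q)).

Put S_k = X_1+…+X_k and L = log((1−|x|²)/(4ε)). Let T̃ be the variable T for the configuration in the coordinates of step 1. By Koebe's theorem, Δ(x) ≤ ε implies T̃ ≥ L. Whenever step k is performed,

$$\mathbb P(\tilde T\ge L\mid\text{first }k\text{ steps})\le Ce^{-\alpha L}e^{\alpha S_k}.\tag{3}$$

On A_k this is (F4). Off A_k it holds because T̃ = S_k.

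Let J = ⌊L^{1/4}⌋ and N = ⌊c₁√(log L)⌋. By Corollary 13, we can choose c₁ = c₁(κ) so that p_N ≥ L^{−1/8}. Call step k *short* if A_k holds and X_k ≤ √L. Call it *heavy* if Y_k ≥ cN^α, with c as in Corollary 13. For large L we have 2J√L < L. We split the event {T̃ ≥ L} into three cases.

*Case 1: one of the first 2J steps is not short.* The first such step has X_k > √L, since otherwise the exploration would stop with T̃ ≤ 2J√L < L. By (2) and (3), this case has probability at most

$$Ce^{-\alpha L}\cdot 2J\cdot\mathbb E[e^{\alpha X};X>\sqrt L]\le Ce^{-\alpha L}e^{-cL^{1/4}} .$$

*Case 2: the first 2J steps are short, and no step k ∈ (J,2J] is heavy.* By (2) and X ≥ 0,

$$\mathbb E[e^{\alpha X};A,\ \mu(Q)<cN^\alpha]\le1-p_N .$$

By (3), this case has probability at most

$$Ce^{-\alpha L}(1-p_N)^J\le Ce^{-\alpha L}e^{-cL^{1/8}} .$$

*Case 3: the first 2J steps are short, and some step k ∈ (J,2J] is heavy.* Let s = CR(V_{k−1},x) = (1−|x|²)e^{−S_{k−1}}. Then ε ≤ s ≤ 4^{−J}. Koebe's estimates on Q and conformal covariance give

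$$\mu(B(x,C's))\ge cN^\alpha s^d,$$

where c and C′ ≥ 1 depend only on κ. For small ε, the radius r = C′s lies in [ε, 1/log(1/ε)], and log log(1/r) ≤ 2 log L ≤ CN². So μ(B(x,r)) ≥ c₀h(r) for a suitable c₀(κ), and x is not ε-bad.

Adding the bounds in Cases 1 and 2 proves the proposition. ∎

**The bound ℋ^h|_Υ ≤ Cμ.** Fix a compact F ⊂ 𝔻 and put ε = 2^{−n}. Call a dyadic square of side ε *bad* if it meets F and its centre is ε-bad. By Proposition 14, applied to a compact neighbourhood of F, for large n we have

$$\mathbb E\sum_{S\text{ bad}}h(\operatorname{diam}S)\le C_F(\log n)^{\alpha/2}e^{-cn^{1/8}} .$$

This is summable in n. So, almost surely, the points that lie in bad squares for infinitely many n form an ℋ^h-null set.

Let z be any other point of Υ∩F. For all large n, the centre x of a square containing z satisfies Δ(x) ≤ ε but is not ε-bad. Hence there are radii r → 0 with

$$\mu(B(z,2r))\ge c_0h(r)\ge c_0h(2r)/4 .$$

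Exhausting 𝔻 by compact sets, we obtain

$$\mathcal H^h\{z\in\Upsilon\cap\mathbb D:\ \bar D(z)<c_0/4\}=0.\tag{4}$$

Let ν be the restriction of ℋ^h to Υ∩𝔻. By (4), (F7) and Corollary 8, there are deterministic constants such that

$$c\mu\le\nu\le C\mu .\tag{5}$$

By (5), the set in (4) is also μ-null. Together with Section 4, this proves Theorem 3.

**Identification.** Define ν in the same way in every simply connected domain. We check the properties in (F2).

- The measure ν is a measurable function of Γ, because the Hausdorff measure of a compact set can be computed from a countable family of finite open covers.
- It is conformally covariant with exponent d. Indeed, h(ar)/h(r) → a^d as r → 0, and a conformal map is arbitrarily close to a similarity on small discs.
- It has the Markov property. For a component V of W\*, the set Υ∩V is the carpet or gasket of the CLE in V, while Υ∖V is determined by the other loops.
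- It is nonzero and has locally finite expectation, by (5).

The uniqueness in (F2) gives ν = c_κμ, and (5) gives 0 < c_κ < ∞.

Finally, μ(𝔻) > 0 almost surely, 𝔼μ(𝔻) < ∞ because α < 1, and ℋ^h(∂𝔻) = 0 because d > 1. So 0 < ℋ^h(Υ) < ∞. Since r^d/h(r) → 0, it follows that ℋ^d(Υ) = 0. This proves Theorem 1. ∎
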